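# Pair condensation, photon mass and charge screening in mean-field massless QED$_{2+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Massless QED$_{2+1}$ with one two-component fermion is analysed in the time-dependent Hartree–Fock approximation, with the magnetic mode included and without any cutoff. We prove that the parity-breaking pair condensate exists and that its pair excitations are gapped at every total momentum. The induced Chern–Simons coefficient is exactly $e^2/4\pi$. At zero momentum the propagator of the magnetic mode is a positive sum of simple poles, the lightest at a mass strictly between $0$ and $e^2/4\pi$. Static charges are completely screened, so the confining logarithm disappears once the magnetic mode is allowed to respond.

## 1. Brief overview and motivations

Massless QED$_{2+1}$ has a single scale, $\alpha=e^2/4\pi$, and with one flavour it has no small parameter. Fanuel and Govaerts [1] proposed a BCS vacuum for this theory and solved its gap equation numerically. They concluded that parity is broken, that charges are confined, and that the magnetic mode is massive. Their estimate $M^2\approx(0.14+0.58^2)\alpha^2$ comes from two diagrams with bare vertices, evaluated at zero frequency.

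Whether the exact theory breaks parity remains disputed. The question has been studied with truncated Schwinger–Dyson equations [2]. Lattice data favour breaking [3], whereas the conjectured duality with a free fermion points to a symmetric phase [4].

The rigorous Hartree–Fock results closest to ours are those of Hainzl, Lewin, Solovej and Sparber [5]. They keep an ultraviolet cutoff, omit the photon, and treat couplings too weak to generate a mass. The non-renormalisation of the induced Chern–Simons term is classical in perturbation theory [6], and has been proved for weakly interacting systems whose gap is present before the interaction is switched on [7]. It is also well known that a Chern–Simons term gives the photon a mass and screens charges [8].

Here the gap is produced by the interaction itself, the kernel is not integrable, and there is no cutoff. We solve the variational problem of [1] and the linearised dynamics around its solution, with no approximation beyond Hartree–Fock.

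| | Ref. [1] | This paper |
|---|---|---|
| Condensate | numerical | existence, uniqueness and decay proved |
| Pair spectrum | left open | real, discrete and gapped |
| Chern–Simons coefficient | $0.58\,\alpha$ | exactly $\alpha$ |
| Parity-even mass term | $0.14\,\alpha^2$ | exactly $0$ |
| Magnetic mode | two-diagram estimate | spectral representation, $0<M<\alpha$ |
| Long-distance static potential | confining | screened |

Section 2 sets up the equations. Section 3 constructs the condensate and Section 4 treats the pair states. The main result, Theorem 3, is derived in Section 5. Technical estimates are collected in two appendices.

## 2. Hamiltonian QED$_{2+1}$ and the mean-field equations

The physical variables of [1] are the dressed fermion $\chi$, with its logarithmic Coulomb interaction, and the transverse potential $A^i=\epsilon^{ij}\partial_j\Phi$. A constant spinor rotation brings the one-particle Hamiltonian to $\sigma\cdot(p-eA)$, with $\bar\chi\chi=\chi^\dagger\sigma_3\chi$.

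We measure momenta in units of $\alpha$ and write $\langle p\rangle=(1+|p|^2)^{1/2}$. The factor $\alpha$ is displayed where it helps.

Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ near the origin and supported in the unit disc. The exchange kernel is $K(k)=\alpha/(2\pi|k|^2)$. We split it into $K_<=\zeta K$ and $K_>=K-K_<$, and put
$$
Nf(p)=\int K_<(p-q)\,[f(q)-f(p)]\,d^2q,\qquad \mathcal Kf=Nf+K_>*f .
$$
Integrals at large $q$ are taken over centred discs. This is the Hadamard finite part used in [1].

The trial states are products of a Slater determinant and a coherent state of $\Phi$. If $\gamma$ projects on the occupied levels, $S=1-2\gamma$ satisfies $S^2=1$. The time-dependent Hartree–Fock equations are
$$
\begin{gathered}
i\partial_tS=[\,\sigma\cdot(p-eA)+eA_0+\mathcal KS,\;S\,],\\
-\nabla^2A_0=\rho+\rho_{\rm ext},\qquad(\partial_t^2-\nabla^2)A=j_T+j_{\rm ext}.
\end{gathered}\tag{1}
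$$
Here $\mathcal K$ acts on the momentum variable of the Wigner transform. A change in the zero of the potential adds a multiple of $S$ to $\mathcal KS$ and has no effect. Linearising (1) sums the Coulomb ladders and the ring diagrams, which is the standard way to respect the Ward identities [9].

The sources are defined by Schwinger's point splitting [10]. If $\tilde S$ is the Wigner transform of $S(x,y)\exp(-ie\int_y^xA)$, then
$$
(\rho,j)=-\frac e2\lim_{\Lambda\to\infty}\int\frac{d^2p}{(2\pi)^2}\,\zeta(p/\Lambda)\,{\rm tr}\,[(1,\sigma)\tilde S].\tag{2}
$$
This prescription preserves gauge invariance and parity, so it introduces no bare Chern–Simons term. Equations (1) and (2) define the model.

## 3. Fermion condensate

### 3.1 Integral equation

Write the wave function of [1] as $\Psi=\tan(\theta/2)$. Then $S=n(p)\cdot\sigma$ with
$$
n=(\hat p\cos\theta,\ \sin\theta),\qquad m:=n_3=\sin\theta .
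$$
After the angular integration, the energy density of [1] relative to the Fock vacuum is $\alpha^3\mathcal E/2\pi$, where
$$
\mathcal E[\theta]=\int_0^\infty p^2(1-\cos\theta_p)\,dp+\frac12\iint\Big\{a\,[1-\cos(\theta_p-\theta_q)]-b\sin\theta_p\sin\theta_q\Big\}dp\,dq,\tag{3}
$$
$$
a(p,q)=\frac{\min(p,q)^2}{|p^2-q^2|},\qquad b(p,q)=\frac{\min(p,q)}{p+q}.
$$
The gap equation of [1] becomes
$$
p^2\sin\theta_p+\int a\,\sin(\theta_p-\theta_q)\,dq=\cos\theta_p\int b\,\sin\theta_q\,dq .\tag{4}
$$
It states that $p+\mathcal Kn$ has no component along $\partial n/\partial\theta$. The azimuthal component vanishes by symmetry, so (4) is equivalent to
$$
p+\mathcal Kn=\omega(p)\,n.\tag{5}
$$
The function $\omega$ is the quasi-particle energy.

**Theorem 1.** *The functional $\mathcal E$ has exactly one minimiser with $0\le\theta\le\pi/2$, and its energy is negative. The minimiser is positive and non-increasing, has $\theta(0)=\pi/2$, and solves (5). For $k=1,2$,*
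$$
m\le C\langle p\rangle^{-3},\quad|\nabla^kn|\le C\langle p\rangle^{-k},\quad|\nabla^k\omega|\le C\langle p\rangle^{1-k},\quad\omega=|p|+O(\ln(2+|p|)).\tag{6}
$$

### 3.2 Construction of the solution

*Existence and uniqueness.* Call $\mathcal T$ the first term of (3), and consider functions with $\mathcal T<\infty$. By Cauchy–Schwarz,
$$
\int_r^\infty\sin\theta\,dp\le(2\mathcal T/r)^{1/2}.
$$
Since $b\le1/2$, the negative term of (3) is at most $\frac14(2+\sqrt{\mathcal T})^2$ in modulus. Hence $\mathcal E\ge\mathcal T/2-2$.

Following the idea of [11], use the variable $\varrho=\sin^2\theta$. The functions $\sqrt{\varrho_p\varrho_q}$ and $\sqrt{(1-\varrho_p)(1-\varrho_q)}$ are concave, and $\sqrt{1-\varrho}$ is strictly concave. So $\mathcal E$ is strictly convex in $\varrho$.

A minimising sequence is bounded in $L^2(p^2dp)$. By Mazur's lemma, suitable convex combinations converge almost everywhere, and they are still minimising. The tail bound gives convergence of $\sin\theta$ in $L^1$, hence of the negative term. Fatou's lemma handles the other terms. A minimiser therefore exists, and strict convexity makes it unique.

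*Negative energy.* Take $\theta=\eta\,\varphi(\ln p)/p$, with $\varphi\ge0$ smooth and compactly supported. One has
$$
a+b=\frac{pq}{|p^2-q^2|},\qquad a-(a+b)\frac pq=-\mathbf 1_{q<p}.
$$
Completing the square gives
$$
\lim_{\eta\to0}\frac{\mathcal E}{\eta^2}=\frac12\int(e^t-1)\varphi(t)^2dt+\frac18\iint\frac{[\varphi(t)-\varphi(t')]^2}{\sinh|t-t'|}\,dt\,dt' .
$$
Let $\varphi(t)=\varphi_0(t/L)$ with $\varphi_0$ supported in $[-2,-1]$. As $L\to\infty$, the first term behaves as $-\frac L2\|\varphi_0\|_2^2$ and the second is $O(1/L)$. The minimum is thus negative.

*Monotonicity.* For $\lambda>1$, scaling shows that $\theta^\lambda(p)=\theta(\lambda p)$ minimises $\mathcal E_\lambda=\mathcal E+(\lambda-1)\mathcal T$. Let $\theta^\vee$ and $\theta^\wedge$ be the pointwise maximum and minimum of $\theta$ and $\theta^\lambda$. Sine and cosine are monotone on $[0,\pi/2]$, so this rearrangement does not raise the sum of the two interaction energies. Therefore
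$$
\mathcal E[\theta^\vee]+\mathcal E_\lambda[\theta^\wedge]\le\mathcal E[\theta]+\mathcal E_\lambda[\theta^\lambda]-(\lambda-1)\big(\mathcal T[\theta^\lambda]-\mathcal T[\theta^\wedge]\big).
$$
Minimality forces $\theta^\wedge=\theta^\lambda$, so $\theta$ is non-increasing.

*Equation and positivity.* Replacing $(\cos\theta,\sin\theta)$ by their moduli never raises (3). The constraint on $\theta$ is therefore inactive, and for compactly supported Lipschitz $\varphi$,
$$
\int p^2\sin\theta\,\varphi+\frac12\iint a\sin(\theta_p-\theta_q)(\varphi_p-\varphi_q)=\iint b\,\varphi_p\cos\theta_p\sin\theta_q .\tag{7}
$$
By monotonicity, $n$ has uniformly bounded variation on unit squares. The singular integrals then converge absolutely almost everywhere, and (4) and (5) hold there. If $\theta$ vanished for $p>p_0$, the two sides of (4) would have opposite signs. Hence $\theta>0$.

*Decay.* In (7) take $\varphi(p)=\varphi_0(p/r)$, with $\varphi_0\ge0$ equal to $1$ on $[1,2]$ and supported in $[\frac12,4]$. The integral $\int a\,|\varphi_p-\varphi_q|\,dp$ is $O(q^2/r)$ for $q<r/4$, is $O(r^3/q^2)$ for $q>8r$, and is $O(r)$ in between. Also $\int b\,\varphi_p\,dp\le C\min(q,r)$. Using $|\sin(\theta_p-\theta_q)|\le\theta_p+\theta_q$, we find
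$$
r^3\theta(2r)\le C\int\min(q,r)\,\theta(q)\,dq .
$$
Monotonicity and $\mathcal T<\infty$ give $\theta=O(p^{-3/2})$. One use of the last inequality gives $O(p^{-5/2})$, and a second gives $O(p^{-3})$.

The other bounds in (6) are proved in Appendix A. Continuity of $n$ at the origin then forces $\theta(0)=\pi/2$. ∎

### 3.3 Spontaneous parity violation

The order parameter
$$
\Sigma=-\langle\bar\chi\chi\rangle=\int\frac{d^2p}{(2\pi)^2}\,m(p)
$$
is finite and strictly positive. Parity exchanges the two degenerate vacua $\pm\Psi$.

The tail of the solution is fixed by $\Sigma$. In the equation $\omega m=\mathcal Km$, the region $|q|<|p|/2$ contributes $e^2\Sigma/(2p^2)+o(p^{-2})$. By (6) the rest is $O(|p|^{-3}\ln|p|)$. Hence $m(p)\sim e^2\Sigma/(2|p|^3)$.

## 4. Residual Coulomb interactions and pair states

Perturb $S$ by a term with Wigner transform $Q(p)e^{i(\ell\cdot x-\nu t)}$. A subscript $\pm$ denotes evaluation at $p\pm\ell/2$. On matrix-valued functions define
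$$
\langle X,X'\rangle=\tfrac12\int{\rm tr}\,X^\dagger X'\,d^2p,\qquad PX=\tfrac12(X-S_+XS_-),\qquad JX=S_+X .
$$
The operator $P$ is the orthogonal projection on particle–hole amplitudes, and $S^2=1$ requires $Q=PQ$. Put
$$
W=\omega-\mathcal K,\qquad\bar\omega=\tfrac12(\omega_++\omega_-),\qquad\bar W=\bar\omega-\mathcal K,\qquad\mathcal H_\ell=P\bar WP .
$$
Since $XS_--S_+X=-2JPX$, the first equation in (1) linearises to
$$
(2P\bar W-\nu J)\,Q=2eP\,(A_0-\sigma\cdot A).\tag{8}
$$

**Theorem 2.** *There is $g>0$ such that $\mathcal H_\ell\ge g$ on the range of $P$ for every $\ell\in\mathbb R^2$. With $A=0$, the frequencies at each $\ell$ are real and discrete, and satisfy $|\nu|\ge2g$.*

*Proof.* Let $\mathcal D$ be the Hilbert space with norm
$$
\|f\|_{\mathcal D}^2=\int\langle p\rangle|f|^2+\iint K_<(p-q)\,|f_p-f_q|^2 .
$$
The symbol $\int K_<(k)(1-\cos k\cdot x)\,d^2k$ diverges as $|x|\to\infty$. By Rellich's criterion, $\mathcal D$ embeds compactly in $L^2$. The inequalities of Young and Hölder give
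$$
|\langle f,K_>*f\rangle|\le\|K_>\|_{5/4}\,\|f\|_{5/3}^2\le C\|\langle p\rangle^{1/4}f\|_2^2 .
$$
By (6), $W$ therefore has form domain $\mathcal D$ and compact resolvent.

The third component of (5) reads $Wm=0$, with $m>0$ and $m\in\mathcal D$. As in [12], this gives the ground-state representation
$$
\langle f,Wf\rangle=\frac12\iint K(p-q)\,m_pm_q\Big|\frac{f_p}{m_p}-\frac{f_q}{m_q}\Big|^2\tag{9}
$$
for compactly supported Lipschitz $f$. By Fatou's lemma it extends to $\mathcal D$ as a lower bound. So $W\ge0$, its kernel is spanned by $m$, and $W\ge g_1>0$ on the orthogonal complement.

On matrix-valued functions the zero modes are $m\Gamma$, with $\Gamma$ a constant matrix. We show that they stay at a positive angle from the range of $P$. For normalised $\Gamma$,
$$
\|(1-P)\,m_+\Gamma\|^2=\frac14\int m(p)^2\,|S(p)\Gamma+\Gamma S(p-\ell)|^2\,d^2p .
$$
This is continuous on the $\ell$-plane compactified by a circle at infinity.

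Suppose it vanishes at a finite $\ell$. Letting $p\to\infty$ shows that $\Gamma$ anticommutes with $\sigma_1$ and $\sigma_2$, so $\Gamma\propto\sigma_3$. Then $m(p)+m(p-\ell)=0$, which is false.

If it vanishes at infinity, $S(p)\Gamma$ is independent of $p$. This forces $\Gamma=0$, because $S(p)-S(q)$ is invertible whenever it is non-zero.

The infimum is therefore positive. Since $\bar W=\frac12(W_++W_-)\ge\frac12W_+$, the bound $\mathcal H_\ell\ge g$ follows.

For $A=0$, Gauss's law gives $A_0=-e\langle P1,Q\rangle/(4\pi^2|\ell|^2)$. It adds to $2\mathcal H_\ell$ a non-negative rank-one form, bounded on $\mathcal D$ because $P1=O(1/|p|)$. At $\ell=0$ this term is absent. If $\mathcal H'\ge2g$ denotes the sum, the inverse frequencies are the eigenvalues of the compact self-adjoint operator $\mathcal H'^{-1/2}J\mathcal H'^{-1/2}$. Its norm is at most $1/(2g)$. ∎

The same representation identifies our solution with any other regular positive one. Let $n'$ be a Lipschitz solution of (5) with $n_3'>0$ and $\delta=n'-n=O(|p|^{-3})$. Subtracting the two equations and pairing with $\delta$ gives $\langle\delta,(W+W')\delta\rangle=0$. Both operators are non-negative by (9), so $\delta=mc$ for a constant vector $c$. The conditions $|n'|=1$ and $n_3'>0$ then give $c=0$.

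## 5. The magnetic mode propagator

### 5.1 Ward identity

Take the wave vector $(\ell,0)$ with $0<\ell\le1$, the vector potential $(0,A)$, and real $\nu$. A subscript $t$ denotes evaluation at $p+(t\ell,0)$, and all $t$-integrals run over $[-\frac12,\frac12]$. Define
$$
Y=\int\partial_2S_t\,dt,\qquad U=PY,\qquad Z=Y-U,\qquad u=\frac{J(S_+-S_-)}{\ell},\qquad v=JU .
$$
Note that $2P1=\ell u$. Expanding the Wilson line in (2), the gauge-invariant perturbation of $\tilde S$ is
$$
X=Q+eAY=\xi+eAZ,\qquad\xi=PX .
$$
We look for solutions of finite excitation energy, $X\in\mathcal D$.

Equation (5) reads $WS=\sigma\cdot p$. Its derivative is the Ward identity
$$
W\partial_2S=\sigma_2-(\partial_2\omega)S .
$$
Averaging over $t$ gives
$$
\bar WY=\sigma_2-R,\qquad R=\int\big[(\partial_2\omega_t)S_t-(\bar\omega-\omega_t)\,\partial_2S_t\big]dt .\tag{10}
$$
Substituting in (8) cancels the bare vertex $\sigma_2$ and leaves
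$$
(2\mathcal H_\ell-\nu J)\,\xi=e(\ell A_0u-Aw),\qquad w=\nu v+2P(R+\bar WZ).\tag{11}
$$

Appendix B proves the estimates
$$
\|Z\|_{\mathcal D}\le C\ell,\qquad Z=\tfrac{i\ell}2\,\Omega\,1+O(\ell^2\langle p\rangle^{-3}),\qquad|PR|\le C\ell^2\langle p\rangle^{-2},\tag{12}
$$
where $\Omega=n\cdot(\partial_1n\times\partial_2n)$. Also $u$ and $v$ are $O(\langle p\rangle^{-1})$. The source in (11) therefore lies in the dual of $\mathcal D$. The equation is solved by $G=(2\mathcal H_\ell-\nu J)^{-1}$, which exists except at a discrete set of frequencies with $|\nu|\ge2g$.

### 5.2 Induced charge and current

Define $\kappa_\ell$ by $\langle1,Z\rangle=i\pi\ell\kappa_\ell$. Since $\Omega=-\theta'\cos\theta/|p|$, Theorem 1 and (12) give
$$
\int\Omega\,d^2p=2\pi,\qquad\kappa_\ell=1+O(\ell).\tag{13}
$$
For the charge we obtain at once
$$
\langle1,X\rangle=\tfrac\ell2\langle u,\xi\rangle+i\pi\kappa_\ell\,e\ell A .
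$$

For the current, insert $\sigma_2=\bar WY+R$ in (2). The commutator of $\bar W$ with the cutoff does not contribute (Appendix B), so
$$
\langle\sigma_2,X\rangle=\langle U,P\bar WX\rangle+\langle Z,\bar WX\rangle+\langle R,X\rangle .
$$
By (11),
$$
2P\bar WX=\nu J\xi+e\ell A_0u-eA\nu v-2eA\,PR .
$$
Two pointwise identities remove the terms that are not obviously integrable. First, ${\rm tr}\,U^\dagger v=0$, because $Y^2$ is a multiple of the identity and $S_\pm$ are traceless. Second, ${\rm tr}\,Y=0$ gives $\frac\ell2{\rm tr}\,u^\dagger U=-{\rm tr}\,Z$, so that $\langle U,u\rangle=2\pi i\kappa_\ell$. We find
$$
\langle\sigma_2,X\rangle=\tfrac12\langle w,\xi\rangle+i\pi\kappa_\ell\,e\ell A_0+eAD,\qquad D=\langle Z,\bar WZ\rangle+\langle R,Z\rangle-\langle U,PR\rangle .
$$
Since $R$ is bounded and traceless, (12) shows that $D=O(\ell^2)$.

The antiunitary map $X(p_1,p_2)\mapsto\overline{X(p_1,-p_2)}$ fixes $S_\pm$ and $u$, and reverses $Y$, $R$ and $w$. Hence $\kappa_\ell$ and $D$ are real, while $\langle u,Gw\rangle$ is imaginary. Multiplying by $-e/4\pi^2$, as (2) prescribes, we arrive at
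$$
\rho=-(\varepsilon-1)\ell^2A_0-is\ell A,\qquad j_T=-is\ell A_0-\Pi A,
$$
with the real functions of $(\nu,\ell)$
$$
\varepsilon=1+\frac{\alpha}{2\pi}\langle u,Gu\rangle,\qquad s=\alpha\kappa_\ell+\frac{i\alpha}{2\pi}\langle u,Gw\rangle,\qquad\Pi=\frac\alpha\pi D-\frac{\alpha}{2\pi}\langle w,Gw\rangle .\tag{14}
$$
They extend continuously to $\ell=0$ away from the poles of $G$ (Appendix B). Maxwell's equations become
$$
\varepsilon\ell^2A_0+is\ell A=\rho_{\rm ext},\qquad(\ell^2-\nu^2+\Pi)A+is\ell A_0=j_{\rm ext}.\tag{15}
$$
For $\rho_{\rm ext}=0$ they give $A=j_{\rm ext}/\Delta$, where
$$
\Delta(\nu,\ell)=\ell^2-\nu^2+\Pi+s^2/\varepsilon
$$
is the inverse propagator of the magnetic mode.

**Theorem 3.** *Let $\varepsilon_0=\varepsilon(0,0)$.*

*(i) One has $s(0,0)=\alpha$, $\ \Pi(0,\ell)=O(\ell^2)$ and $1<\varepsilon_0<\infty$.*

*(ii) There are masses $M_k>0$, with no finite accumulation point, and weights $z_k>0$ such that*
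$$
\frac1{\Delta(\nu,0)}=\sum_k\frac{z_k}{M_k^2-\nu^2},\qquad\sum_kz_k=1,\qquad\sum_k\frac{z_k}{M_k^2}=\frac{\varepsilon_0}{\alpha^2}.\tag{16}
$$
*The lightest mass satisfies $0<M\le\alpha/\sqrt{\varepsilon_0}<e^2/4\pi$.*

*(iii) There is $\ell_0>0$ such that the static potential $V(\ell)=A_0/\rho_{\rm ext}$ is bounded for $0<\ell\le\ell_0$. An external charge $q$ induces the total charge $-q$ and the total flux $q/\alpha$.*

For (i), set $\nu=0$. By (12), $w$ is then $O(\ell)$ in the dual of $\mathcal D$, so (13) and (14) give the values of $s$ and $\Pi$. The bounds on $\varepsilon_0$ follow from Theorem 2 and $u\ne0$. Parts (ii) and (iii) are proved in the next two subsections.

### 5.3 Dynamical mass

At $\ell=0$ we have $D=0$, $u=S\partial_1S$, $v=S\partial_2S$ and $w=\nu v$. The combinations $u_\pm=(u\pm iv)/\sqrt2$ carry different angular momenta, so $G$ does not mix them. Put
$$
\beta(\nu)=\frac\alpha{2\pi}\langle u_+,G(\nu)u_+\rangle,\qquad F(\nu)=\alpha+\nu\,[1+\beta(\nu)] .
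$$
The antiunitary map $X\mapsto X^\dagger$ commutes with $\mathcal H_0$, anticommutes with $J$ on the range of $P$, and sends $u_+$ to $-u_-$. The matrix element for $u_-$ is therefore $\beta(-\nu)$. From (14),
$$
\varepsilon=1+\tfrac12[\beta(\nu)+\beta(-\nu)],\qquad s=\alpha+\tfrac\nu2[\beta(\nu)-\beta(-\nu)],\qquad\Pi=-\nu^2(\varepsilon-1).
$$
Thus $s\pm\nu\varepsilon=F(\pm\nu)$, and
$$
\frac1{\Delta(\nu,0)}=\frac1{2\nu}\Big[\frac1{F(-\nu)}-\frac1{F(\nu)}\Big].\tag{17}
$$

The operator $(2\mathcal H_0)^{-1/2}J(2\mathcal H_0)^{-1/2}$ is compact, self-adjoint and injective. Calling its eigenvalues $1/\lambda_k$, we get
$$
\beta(\nu)=\sum_k\frac{c_k}{1-\nu/\lambda_k},\qquad c_k\ge0,\qquad\sum_kc_k=\varepsilon_0-1 .
$$
It follows that $F$ is meromorphic, maps the upper half-plane into itself, and satisfies $F(iy)/iy\to1$ as $y\to\infty$. By Nevanlinna's representation theorem, $-1/F$ is the Stieltjes transform of a probability measure:
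$$
-\frac1{F(\nu)}=\sum_k\frac{z_k}{\nu_k-\nu}.
$$
The $\nu_k$ are the zeros of $F$. They are real and isolated, and none vanishes because $F(0)=\alpha$.

Inserting this in (17) gives the representation (16), with $M_k=|\nu_k|$. The last sum rule is its value at $\nu=0$. The two sum rules imply $\varepsilon_0/\alpha^2\le1/M^2$, which proves (ii).

### 5.4 Screening of static charges

For $\nu=0$ and $j_{\rm ext}=0$, the solution of (15) is
$$
V(\ell)=\frac{\ell^2+\Pi}{\ell^2\,\varepsilon\Delta},\qquad B=i\ell A=\frac{s}{\varepsilon\Delta}\,\rho_{\rm ext}.
$$
By (i), $\varepsilon\Delta\to\alpha^2$ and $\Pi=O(\ell^2)$ as $\ell\to0$. Hence $V$ is bounded near $\ell=0$. The ratio $(\rho+\rho_{\rm ext})/\rho_{\rm ext}=\ell^2V$ tends to zero, and $B/\rho_{\rm ext}\to1/\alpha$. This proves (iii). ∎

Consider charges smeared so that their Fourier transforms are bounded and supported in $\ell\le\ell_0$. Their self-energies are finite, and by the Riemann–Lebesgue lemma their interaction vanishes at large separation.

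If the magnetic mode is frozen, as in the confinement argument of [1], (15) gives instead $V\sim1/(\varepsilon_0\ell^2)$. This is the confining logarithm. It is removed by the same coefficient $s$ that makes the magnetic mode massive.

## 6. Conclusion

Within the model (1)–(2), parity breaking and the mass of the magnetic mode are now proved, without cutoffs or a small parameter. The two coefficients estimated in [1] are replaced by the exact values $0$ and $1$. The estimate $M\approx0.69\,\alpha$ of [1] lies in the interval of Theorem 3, but the long-distance confinement found there does not survive.

Three questions are left open. We give no numerical value for $\varepsilon_0$ or $M$. The response of the magnetic mode is controlled only at linear order and at long wavelengths. Finally, Hartree–Fock theory omits screening and transverse photons from the exchange term, so these results do not decide between [3] and [4] for the exact theory.

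## Appendix A. Regularity of the condensate

Write $f^h(p)=f(p+h)$ for $|h|\le1$, and put $\tilde\omega=\frac12(\omega+\omega^h)$.

**Lemma.** *Let $j\in\{0,1\}$. Let $f\ge0$ be bounded, with uniformly bounded variation on unit squares. If $(\tilde\omega-N)f\le\eta\langle p\rangle^{-j}$ almost everywhere, then $f\le C\eta\langle p\rangle^{-1-j}$, with $C$ independent of $f$ and $h$.*

*Proof.* Since $m$ is bounded below on the disc of radius $2$,
$$
\omega m-Nm=K_>*m\ge c\langle p\rangle^{-2}.
$$
Let $\mu=\sqrt{mm^h}$. The arithmetic–geometric mean inequality gives $N\mu/\mu\le\frac12(Nm/m+Nm^h/m^h)$. A second use gives $\tilde\omega\mu-N\mu\ge c\langle p\rangle^{-2}$, with a new constant $c$. Hence $y=f/\mu$ satisfies
$$
\mathcal Ly:=\int K_<(p-q)\,\mu_q\,(y_p-y_q)\,d^2q+c\langle p\rangle^{-2}y_p\le\eta\langle p\rangle^{-j}.
$$
Take $\varphi=\eta\,(C_1+c^{-1}\langle p\rangle^{2-j})$. Since $\mu\le C\langle p\rangle^{-3}$, the integral term of $\mathcal L\varphi$ is at least $-C\eta\langle p\rangle^{-2}$. For large $C_1$ we get $\mathcal L(y-\varphi)\le0$.

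Multiply by $\mu\,\mathbf 1_{y>\varphi}$ and integrate. The double integral converges absolutely, because of the assumption on $f$, the decay of $\mu$, and the finite total variation of $\mu$. The latter holds since $\sqrt m$ is radial, monotone and $O(|p|^{-3/2})$. After symmetrisation in $p$ and $q$ the double integral is non-negative. Therefore $y\le\varphi$, which is the claim. ∎

*First derivatives.* Let $\delta=n^h-n$. Since $\nabla K_>\in L^1$, subtracting the two copies of (5) gives
$$
\tilde\omega\,\delta+\tfrac12(\omega^h-\omega)(n^h+n)=N\delta+O(|h|).
$$
The vector $n^h+n$ is orthogonal to $\delta$. Taking the scalar product with $\delta/|\delta|$, as in Kato's inequality, gives $(\tilde\omega-N)|\delta|\le C|h|$. Where $\delta=0$ this is trivial. The lemma with $j=0$ yields $|\nabla n|\le C\langle p\rangle^{-1}$.

Next we use
$$
\omega=p\cdot n+n\cdot(K_>*n)-\frac12\int K_<(k)\,|n(p+k)-n(p)|^2\,d^2k .\tag{A.1}
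$$
The planar part of $n$ is odd and $m$ is integrable, so $K_>*n=O(\ln(2+|p|))$. Its gradient is bounded, and its second derivatives, $\nabla K_>*\nabla n$, are $O(\langle p\rangle^{-1})$. Equation (A.1) then gives the asymptotics of $\omega$ and $|\nabla\omega|\le C$.

*Second derivatives.* Let $f=n^h+n^{-h}-2n$. From (5) and the bounds just obtained,
$$
\omega f+(\omega^h+\omega^{-h}-2\omega)\,n=Nf+O(h^2\langle p\rangle^{-1}).
$$
The normal component is
$$
n\cdot f=-\tfrac12\big(|n^h-n|^2+|n^{-h}-n|^2\big)=O(h^2\langle p\rangle^{-2}).
$$
Let $f^\perp$ be the tangential part and $\tau=f^\perp/|f^\perp|$. For $|p-q|\le1$,
$$
\tau_p\cdot(f_q-f_p)\le|f_q^\perp|-|f_p^\perp|+Ch^2\langle p\rangle^{-3}|p-q| .
$$
Thus $(\omega-N)|f^\perp|\le Ch^2\langle p\rangle^{-1}$. The lemma, with zero shift and $j=1$, gives $|\nabla^2n|\le C\langle p\rangle^{-2}$. The bound on $\nabla^2\omega$ follows from (A.1).

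## Appendix B. Estimates for the response

*The term $Z$.* Since $S_t\,\partial_2S_t\,S_t=-\partial_2S_t$,
$$
Z=\frac12\int\big[(S_+-S_t)\,\partial_2S_t\,S_-+S_t\,\partial_2S_t\,(S_--S_t)\big]dt .
$$
By (6), $|Z|\le C\ell\langle p\rangle^{-2}$ and $|\nabla Z|\le C\ell\langle p\rangle^{-3}$. This bounds $\|Z\|_{\mathcal D}$. Now insert
$$
S_\pm-S_t=(\pm\tfrac12-t)\,\ell\,\partial_1S_t+O(\ell^2\langle p\rangle^{-2}),\tag{B.1}
$$
and evaluate the Lipschitz coefficients at $t=0$. With $\partial_1S\,\partial_2S=\partial_1n\cdot\partial_2n+i\Omega S$, we obtain, up to $O(\ell^2\langle p\rangle^{-3})$,
$$
Z=\frac\ell4\big(\partial_1S\,\partial_2S\,S-S\,\partial_2S\,\partial_1S\big)=\frac{i\ell}2\,\Omega\,1 .
$$

*The term $PR$.* From (B.1) and (6),
$$
PS_t=t\ell\,\partial_1S_t+O(\ell^2\langle p\rangle^{-2}),\qquad\bar\omega-\omega_t=-t\ell\,\partial_1\omega_t+O(\ell^2\langle p\rangle^{-1}).
$$
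The first-order terms in $PR$ thus have the form $\ell\int t\,\varphi_t\,dt$ with $|\nabla\varphi|\le C\langle p\rangle^{-2}$. Since $\int t\,dt=0$, they are $O(\ell^2\langle p\rangle^{-2})$. This completes (12).

*The cutoff.* Since $|Y|\le C/|p|$,
$$
\big|[\bar W,\zeta(\cdot/\Lambda)]\,Y\big|(p)\le\frac C\Lambda\,I(p/\Lambda),\qquad I(x)=\int\frac{|\zeta(x)-\zeta(y)|}{|x-y|^2\,|y|}\,d^2y\le C\langle x\rangle^{-2}.
$$
The squared norm of this term in $L^2(\langle p\rangle^{-1}d^2p)$ is $O(1/\Lambda)$. Its pairing with $X\in\mathcal D$ therefore tends to zero.

*The limit $\ell\to0$.* By (6), $S_\pm\to S$ in Lipschitz norm, so $P$ and $J$ converge in operator norm on $\mathcal D$. Also $\bar\omega\to\omega$ uniformly, and $u$ and $w$ converge in the dual space $\mathcal D^*$. The operator
$$
P(2\bar W-\nu J)P+(1-P)(\bar W+1)(1-P):\ \mathcal D\to\mathcal D^*
$$
is therefore norm continuous in $\ell$. So is its inverse wherever it exists, which gives the continuity of (14).
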